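\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}\newcommand{\fX}{\mathfrak X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PU}{PU}

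\begin{document}
\title{Dunkl connections on abelian varieties and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complex hyperbolic structures on the mirror complements in the abelian varieties attached to the reflection groups $G_{24}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$, and we determine the ramification orders for which they come from a ball quotient. This happens in dimensions four, five and six.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Given a suitably weighted arrangement of hyperplanes in a projective space, the theory of Couwenberg, Heckman and Looijenga \cite{CHL05} produces a flat connection on its complement, and from it a complex hyperbolic structure. Under an integrality condition on the weights, called the Schwarz condition, the complement modulo its symmetries is an open subset of a ball quotient. This contains the constructions of Deligne and Mostow \cite{DM86}, and it was carried over to algebraic tori by Shen \cite{Shen15}. For arrangements in an abelian variety there are examples in dimension two, due to Hirzebruch \cite{Hir84}, Holzapfel \cite{Hol04} and Deraux \cite{Der18}, which rest on computations of Chern numbers. Hirzebruch's example has no literal analogue in higher dimension, where smooth toroidal compactifications of ball quotients have a nef canonical bundle \cite{DD17}. As far as we know, the only examples of dimension $\geq3$ were those whose quotient is again one of the spaces of \cite{CHL05}, such as a power of an elliptic curve divided by a monomial group.

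In this article we solve the problem of extending the construction to abelian varieties of higher dimension. The affine connections of \cite{CHL05} have to be replaced with projective ones. These meet a global obstruction, which vanishes exactly when the mirrors satisfy a quartic identity (Theorem \ref{th:flat}). With positive weights the identity fails for every Weyl group. It holds for the groups $G=G_{24},G_{29},G_{31},G_{33},G_{34}$ of Shephard and Todd, acting on the abelian variety $A$ defined by their root lattice. For each of them we obtain a one-parameter family of complex hyperbolic metrics on the mirror complement $A^\circ$, with cone singularities along the mirrors (Theorem \ref{th:hyp}). For $G_{24}$, the variety $A$ is the Jacobian of Klein's quartic.

As an application we determine the integers $p\geq3$ for which the structure with angle $2\pi/p$ along the discriminant identifies $A^\circ/G$ with an open subset of a ball quotient. The answer is
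\[
(G,p)=(G_{29},4),\quad(G_{31},3),\quad(G_{33},3),\quad(G_{34},3),
\]
in dimensions $4$, $4$, $5$ and $6$ (Theorems \ref{th:four} and \ref{th:only}). The four lattices turn out to be arithmetic. Thus the construction does not add to the non-arithmetic lattices, which are known only in dimension at most three (cf.\ \cite{Der20,Yu26}).

The plan of deforming a flat structure, of following an invariant Hermitian form along the deformation and of checking a Schwarz condition on a blow-up is that of \cite{CHL05}. We do not use a presentation of the braid group of the arrangement. Its place is taken by theta functions, by a rigidity property at the flat structure, and by the integrality theorem of Esnault and Groechenig \cite{EG18}. The elliptic Dunkl operators of Etingof and Ma \cite{EM08} are attached to the same groups, but lead to local systems of rank $|G|$, while ours have rank $\dim A+1$.

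\section{Preliminary results}
Throughout, $V$ is a complex vector space of dimension $n\geq3$ with a positive Hermitian form $\ip{\cdot}{\cdot}$, linear in the first variable.

\subsection{A quick review of projective connections}\label{subsec:proj}
We refer to \cite{Eas08}. A holomorphic torsion-free connection on an open subset of $V$ is written $\nabla=d+\Omega$, where $\Omega$ takes values in $\Hom(\Sym^2V,V)$. Its trace is the one-form $v\mapsto\tr\Omega(v,\cdot)$. For a one-form $\varphi$ we set
\[
[\varphi](v,w)=\varphi(v)w+\varphi(w)v.
\]
A \emph{projective connection} is a class of connections modulo the tensors $[\varphi]$. Each class has a unique trace-free representative $d+\Omega^0$, where $\Omega^0=\Omega-[\tr\Omega]/(n+1)$.

The \emph{Weyl tensor} is the image of the curvature $R$ under a certain $\GL(V)$-equivariant projector of $\Hom(\Lambda^2V,\End V)$. It depends only on the class, which is called \emph{flat} if this tensor is zero. Assume that the class is flat and that $\tr\Omega$ is closed. Then $R(v,v')w=P(v',w)v-P(v,w)v'$ for a symmetric tensor $P$, and the equation
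\begin{equation}\label{eq:hess}
\nabla dg+Pg=0
\end{equation}
is integrable: taking the one-jet at any point identifies its space $S$ of multivalued solutions with $\CC\oplus V^*$. Replacing $\nabla$ with $\nabla+[d\psi]$ multiplies the solutions by $e^\psi$. Evaluation of solutions defines a multivalued map $F$ with values in $S^*$, and the \emph{developing map} $\dev=[F]$, with values in the space $\PP(S^*)$ of lines in $S^*$, is a local isomorphism.

\subsection{Five complex crystallographic groups}\label{subsec:five}
Let $G\subset\mathrm U(V)$ be one of the groups in the following table, where $\omega=e^{2\pi i/3}$, $N$ is the number of reflections, and $c=2N/(n(n+1))$. The last column defines a number $\kappa_{\max}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c||c|c|}
\hline
G&n&\cO&N&|Z(G)|&G_\alpha&c&\kappa_{\max}\\\hline
G_{24}&3&\ZZ[\frac{1+\sqrt{-7}}2]&21&2&B_2&7/2&6/7\\
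G_{29}&4&\ZZ[i]&40&4&B_3&4&3/4\\
G_{31}&4&\ZZ[i]&60&4&G(4,2,3)&6&1/2\\
G_{33}&5&\ZZ[\omega]&45&2&D_4&3&2/3\\
G_{34}&6&\ZZ[\omega]&126&6&G_{33}&6&1/2\\\hline
\end{array}
\]
We use the following standard facts (cf.\ \cite{Coh76,LT09}, and \cite{BNRT20} for (c)).
\begin{enumerate}
\item[(a)] The group $G$ contains $-1$. Its reflections are conjugate, and have the form $s_\alpha(x)=x-\ip x\alpha\alpha$, where the roots $\alpha$ satisfy $\ip\alpha\alpha=2$ and $\ip\alpha\beta\in\cO$. For each $\alpha$, some $\ip\beta\alpha$ is a unit. The stabilizer $G_\alpha$ of $\alpha$ acts irreducibly on $\alpha^\perp$. In $G_{33}$ and $G_{34}$, a product of two distinct reflections has order $2$ or $3$.
\item[(b)] The $\cO$-lattice $\Lambda$ spanned by the roots is unimodular, except for $G_{33}$, where it has determinant $2$.
\item[(c)] The representation $V$ is primitive and not self-dual. The representations $\Sym^2V$, $\Lambda^2V$ and $\mathfrak{sl}(V)$ are irreducible.
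\item[(d)] If $n\geq4$, then $V$ and $\overline V$ are the only irreducible representations of degree $n$ in which the reflections act as reflections and $-1$ acts as $-1$.
\end{enumerate}
For $G_{33}$ and $G_{34}$, (d) is read from the character tables of $U_4(2)$ and $6.U_4(3)$ in \cite{Atlas}. For $G_{29}$ and $G_{31}$, it follows by restriction to the normal subgroup $4\circ2^{1+4}$, which has just two irreducible representations that are nontrivial on $-1$.

Sums and products over $\alpha$ are taken over one root for each reflection. We set
\[
A=V/\Lambda,\qquad W=\Lambda\rtimes G,\qquad\Theta(x,y)=\ip xy/a,
\]
where $a$ is the covolume of $\cO$ in $\CC$. By (b), $\Theta$ is a principal polarization of $A$, except for $G_{33}$, where it has type $(1,1,1,1,2)$.

By (a) we have $(1-s_\alpha)\Lambda=\cO\alpha=\Lambda\cap\CC\alpha$. It follows that \emph{the only $G$-invariant character of $\Lambda$ is trivial}, that $W$ is generated by reflections, and that its mirrors are the hyperplanes $\ip x\alpha=m$ with $m\in\cO$. For fixed $\alpha$, they all have the same image $H_\alpha$ in $A$, which is the fixed locus of $s_\alpha$. The complements of the mirrors are denoted by $V^\circ$ and $A^\circ$. The divisor $\sum H_\alpha$ is ample, so $A^\circ$ is affine.

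Let $B$ be the orbifold fundamental group of $A^\circ/G=V^\circ/W$. A \emph{meridian} is an element of $B$ given by a positive half-turn around a mirror. The meridians are conjugate. They generate $B$, because their squares generate $\pi_1(V^\circ)$ and their images generate $W$.

\subsection{Character varieties and integrality}\label{subsec:char}
Let $\fX=\Hom(B,\PGL_{n+1})/\!\!/\PGL_{n+1}$, an affine scheme defined over $\QQ$. Let $\rho$ be a completely reducible representation with centralizer $Z$. By Luna's slice theorem \cite{Luna73}, the completed local ring of $\fX$ at $[\rho]$ is a quotient of that of $H^1(B,\Ad\rho)/\!\!/Z$ at the origin. If $\rho$ is irreducible and $Z$ is trivial, the tangent space at $[\rho]$ is $H^1(B,\Ad\rho)$.

\begin{theorem}[{\cite[Th.\ 1.1 and Prop.\ 2.3]{EG18}}]\label{th:EG}
Let $U$ be the complement of a strict normal crossing divisor in a connected smooth complex projective variety. Let $\mathcal L$ be an irreducible complex local system on $U$, with determinant of finite order and quasi-unipotent monodromy at infinity. Assume that no nonzero class in $H^1(U,\End^0\mathcal L)$ vanishes on a small loop around every boundary component. Then the traces of the monodromy of $\mathcal L$ are algebraic integers.\qed
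\end{theorem}

\section{Dunkl connections on a complex torus}

\subsection{Existence and flatness}
In this subsection only, $W$ is any discrete cocompact group of affine isometries of $V$. We let $\Lambda$ be its lattice of translations, $G=W/\Lambda$ and $A=V/\Lambda$. The images $H\subset A$ of the mirrors of $W$ are finitely many translates of subtori. For each of them we choose a unit normal vector $e_H$, we let $\pr_H$ be the orthogonal projector onto $\CC e_H$, and we let $a_H$ be the covolume of the lattice $\ip\Lambda{e_H}\subset\CC$. We fix complex numbers $\kappa_H$, invariant under $G$.

\begin{definition}
A \emph{Dunkl connection} with exponents $(\kappa_H)$ is a $G$-invariant projective connection on the mirror complement which, near each point $x_0\in A$, has a representative
\begin{equation}\label{eq:local}
\nabla^{x_0}=d-\sum_{H\ni x_0}\kappa_H\frac{dz_H}{z_H}\otimes\pr_H+\Omega,\qquad z_H=\ip{x-x_0}{e_H},
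\end{equation}
with $\Omega$ holomorphic at $x_0$.
\end{definition}

We always take $\Omega$ trace-free in \eqref{eq:local}. This \emph{local representative} is then unique, hence invariant under the stabilizer of $x_0$, and its trace is closed.

\begin{theorem}\label{th:flat}\mbox{}
\begin{enumerate}
\item A Dunkl connection exists if and only if $\sum_H\kappa_Ha_H^{-1}|\ip x{e_H}|^4$ is a constant multiple of $\ip xx^2$.
\item The curvature of $\nabla^{x_0}$ is then holomorphic at $x_0$. If $\Hom_G(\Lambda^2V,\End V)=0$, the connection is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
For a lattice of covolume $a$ in $\CC$, let $\zeta$ be the Weierstrass zeta function, corrected by a linear term so that $\zeta^*(z)=\zeta(z)-\pi\bar z/a$ is periodic. Let $\zeta_H^*$ be this function for $\ip\Lambda{e_H}$, choose $x_H\in H$, and set
\[
t_H(v,w)=\ip v{e_H}\ip w{e_H}e_H,\qquad
\Pi=-\sum_H\kappa_H\,\zeta_H^*(\ip{x-x_H}{e_H})\,t_H^0.
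\]
The tensor field $\Pi$ is $G$-invariant, and it has the poles required of a trace-free representative, up to $C^\infty$ terms. Off the mirrors, $\bar\partial\Pi$ is the constant form
\[
y\longmapsto\pi\sum_H\kappa_Ha_H^{-1}\ip{e_H}y\,t_H^0.
\]
If this form is zero, $d+\Pi$ is a Dunkl connection. Conversely, if $d+\Pi'$ is the trace-free representative of one, then $\Pi-\Pi'$ is $C^\infty$ on $A$. Its $\bar\partial$ is constant and has mean zero, so it vanishes.

Now $\bar\partial\Pi=0$ means that, for some sesquilinear form $b$,
\[
\sum_H\kappa_Ha_H^{-1}\ip v{e_H}^2\ip{e_H}y\ip{e_H}{y'}=b(v,y)\ip v{y'}\quad\text{for all }v,y,y'.
\]
By symmetry in $y$ and $y'$, the form $b$ must be a multiple of $\ip\cdot\cdot$. The equality is then the polarized form of the identity in (1).

For (2), let $H\ni x_0$. Near a general point of $H$, write $\nabla^{x_0}=d-\kappa_H(dz_H/z_H)\otimes\pr_H+\Omega'$ with $\Omega'$ holomorphic. The curvature is
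\[
d\Omega'+\Omega'\wedge\Omega'-\kappa_H\frac{dz_H}{z_H}\wedge(\pr_H\Omega'-\Omega'\pr_H).
\]
The tensor $\Omega'$ is invariant under a reflection in $H$. So, at a point of $H$ and for $v$ tangent to $H$, the endomorphism $\Omega'(v,\cdot)$ commutes with $\pr_H$. The curvature therefore has no pole along $H$, and it is holomorphic at $x_0$ by Hartogs' theorem. Consequently the Weyl tensor extends holomorphically to $A$. It is then constant, and belongs to $\Hom_G(\Lambda^2V,\End V)$.
\end{proof}

\begin{remark}
If $G$ is a Weyl group and the $\kappa_H$ are positive, there is no Dunkl connection. Indeed, for a real unit vector $e$, the mean of $|\ip xe|^4$ is $3/(n(n+2))$ on the real unit sphere and $2/(n(n+1))$ on the complex one.
\end{remark}

\subsection{The case of the five groups}\label{subsec:explicit}
From now on we are in the setting of \S\ref{subsec:five}, and there is a single exponent $\kappa$. Since $\Sym^2V$ is irreducible, Schur's lemma and a computation of the trace give
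\begin{equation}\label{eq:design}
\sum_\alpha\ip v\alpha\ip w\alpha\,\alpha\otimes\alpha=2c\,(v\otimes w+w\otimes v).
\end{equation}
By (c) we also have $\Hom_G(\Lambda^2V,\End V)=0$. Theorem \ref{th:flat} thus gives a flat Dunkl connection for every $\kappa\in\CC$. It is unique, because two such connections differ by a constant tensor of odd degree which is invariant under $-1$. If $\zeta$ is the corrected zeta function of $\cO$, it is represented on $V^\circ$ by the $G$-invariant connection
\begin{equation}\label{eq:global}
\nabla_vw=\partial_vw-\frac\kappa2\sum_\alpha\zeta(\ip x\alpha)\ip v\alpha\ip w\alpha\,\alpha.
\end{equation}

We let $S$ and $F$ be defined by \eqref{eq:hess} for this representative. Near a point $x_0$, its solutions differ from those for $\nabla^{x_0}$ by an invertible holomorphic factor. The projective holonomy
\[
\rho_\kappa:B\longrightarrow\PGL(S^*)\simeq\PGL_{n+1}(\CC)
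\]
depends holomorphically on $\kappa$, when $S$ is trivialized by one-jets at a base point.

By \eqref{eq:design}, translation by $\mu\in\Lambda$ adds $-\pi c\kappa\,[\Theta(\cdot,\mu)]$ to \eqref{eq:global}. It therefore acts on solutions through the operator
\begin{equation}\label{eq:T}
(T_\mu g)(x)=e^{\pi c\kappa\,\Theta(x+\mu/2,\mu)}g(x+\mu),\qquad
T_\mu T_\nu=e^{\pi ic\kappa\operatorname{Im}\Theta(\mu,\nu)}T_{\mu+\nu}.
\end{equation}
On multivalued solutions, $T_\mu$ depends on the choice of a path.

\subsection{Local behaviour along the strata}\label{subsec:local}
In this subsection we use the local representative. With $\xi=dg$, Equation \eqref{eq:hess} becomes a first order system
\begin{equation}\label{eq:system}
dg=\xi,\qquad d\xi=-\kappa\sum_{H\ni x_0}\frac{dz_H}{z_H}\,\xi\circ\pr_H+\cdots,
\end{equation}
where the omitted terms have holomorphic coefficients, by Theorem \ref{th:flat}(2). We set $\eta=e^{\pi i(1-\kappa)}$.

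\begin{lemma}\label{lem:mirror}
Let $|\kappa|<1$, and let $x_0$ lie on a single mirror $z=0$. Near $x_0$ we have
\[
F=F_0+z^{1-\kappa}F_1,
\]
where $F_0$ and $F_1$ are holomorphic in $(x,\kappa)$, do not vanish, and take their values in complementary subspaces of dimensions $n$ and $1$. The meridian acts on these subspaces by $1$ and $\eta$. The restriction of $[F_0]$ to the mirror is an immersion.
\end{lemma}

\begin{proof}
The residue of \eqref{eq:system} is $-\kappa e$, where $e$ is the projector onto the conormal component of $\xi$. Its eigenvalues do not differ by a nonzero integer. So there is a unique fundamental matrix $M(x,\kappa)z^{-\kappa e}$ with $M$ holomorphic and $M(x_0,\kappa)=1$. By uniqueness, $M$ is equivariant under the reflection. We obtain $n$ holomorphic solutions $g$, which are even in $z$ and whose restrictions to the mirror have independent one-jets. The remaining solution is $z^{-\kappa}$ times an odd function, and it satisfies $z^\kappa\partial_zg=1$ at $x_0$. It is therefore $z^{1-\kappa}$ times an even unit.
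\end{proof}

By analytic continuation in $\kappa$, every meridian has, for every $\kappa\in\CC$, a lift to $\GL(S^*)$ which fixes a hyperplane pointwise and has determinant $\eta$. Such a lift is unique. We denote by $\widetilde\Gamma$ the group generated by these \emph{normalized meridians}. Its projective image is $\Gamma=\rho_\kappa(B)$. In particular, each $T_\mu$ acts as a scalar multiple of an element of $\widetilde\Gamma$.

A \emph{stratum} is a connected component $L$ of an intersection of mirrors in $A$. It is \emph{irreducible} if the $N_L$ reflections which fix it pointwise act irreducibly on its normal space. We then set
\[
\kappa_L=\kappa N_L/\operatorname{codim}L.
\]
Let $\widehat A\to A$ be obtained by blowing up the irreducible strata in the order of increasing dimension (cf.\ \cite{DP95}). The complement of $A^\circ$ in $\widehat A$ is a normal crossing divisor, with one component $E_L$ for each irreducible stratum.

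\begin{lemma}\label{lem:strata}
Let $\kappa>0$, and let $L$ be an irreducible stratum of codimension $k$. Let $t$ be an equation of $E_L$ near a point which lies on no other component, and let $t$ tend to $0$ with bounded argument.
\begin{enumerate}
\item If $\kappa_L<1$, then $\dev$ has a limit, which factors through $E_L\to L$.
\item If $\kappa_L=1$, the projective monodromy around $E_L$ has infinite order.
\item If $\kappa_L>1$, then $\dev$ has a limit with values in a projective subspace of dimension $k-1$. If moreover $k=n$, the limit is a local isomorphism from $E_L$ to a hyperplane, and a local equation of this hyperplane pulls back to $t^{\kappa_L-1}$ times a function with nonzero limit.
\end{enumerate}
\end{lemma}

\begin{proof}
The system \eqref{eq:system} has a logarithmic pole along $E_L$. By Schur's lemma, its residue is $-\kappa_L$ times the projector onto the component of $\xi$ conormal to $L$. The solutions belonging to the larger exponent $0$ are holomorphic. They form a subspace $S_0$ of dimension $n+1-k$, and one of them has $g\neq0$ at the given point. For any solution,
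\begin{equation}\label{eq:leading}
t^{\kappa_L}(g,\xi)=(0,\xi_0)+O(|t|^\varepsilon)\qquad(\varepsilon>0),
\end{equation}
and the value of $\xi_0$ at the given point identifies $S/S_0$ with the conormal space. This remains true if $\kappa_L$ is an integer, since logarithms then occur only together with the exponent $0$.

Write the normal component of $x-x_0$ as $tw$, with $w$ in an affine hyperplane of the normal space. Then
\[
t\,\partial_tg=t^{1-\kappa_L}\big(\xi_0(w)+O(|t|^\varepsilon)\big),\qquad\partial_wg=O(|t|^{1-\kappa_L}).
\]
If $\kappa_L<1$, each $g$ has a limit independent of $w$, which gives (1). If $\kappa_L=1$, then $g=\xi_0(w)\log t+O(1)$. Some ratio of two solutions is then not meromorphic in any root of $t$, which gives (2).

If $\kappa_L>1$, then $t^{\kappa_L-1}g$ tends to $\xi_0(w)/(1-\kappa_L)$. So $t^{\kappa_L-1}F$ has a nonzero limit, which lies in the annihilator of $S_0$. If $k=n$, the leading term $t^{1-\kappa_L}\xi_0(w)/(1-\kappa_L)$ of $g$ has differential $t^{-\kappa_L}\xi_0$. The leading term of $F$ is thus a local isomorphism from $V$ to this annihilator, homogeneous of nonzero degree, and it induces a local isomorphism of projective spaces. Finally, the hyperplane is defined by a generator of $S_0$, which does not vanish at $t=0$.
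\end{proof}

\section{Hyperbolic structure and holonomy}

\subsection{Behaviour of the holonomy as the exponent varies}
We keep the notation of \S\S\ref{subsec:explicit} and \ref{subsec:local}. The three results below are proved in \S\ref{subsec:proofs}.

\begin{theorem}\label{th:hyp}
Let $0<\kappa<\kappa_{\max}$. There is a $\widetilde\Gamma$-invariant Hermitian form $h$ of signature $(1,n)$ on $S^*$ such that $\dev$ takes its values in the ball $\BB=\{h>0\}\subset\PP(S^*)$. In particular, $A^\circ$ carries a $G$-invariant K\"ahler metric of constant negative holomorphic sectional curvature, with cone angle $2\pi(1-\kappa)$ along the mirrors.
\end{theorem}

\begin{proposition}\label{prop:traces}
Let $\gamma\in B$. As a function of $\kappa$, the trace of $\Ad\rho_\kappa(\gamma)$ is a Laurent polynomial
\begin{enumerate}
\item in $e^{\pi i\kappa}$, with coefficients in $\cO$, if $G$ is $G_{29}$, $G_{33}$ or $G_{34}$;
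\item in $ie^{\pi i\kappa/2}$, with coefficients in $\ZZ$, if $G$ is $G_{31}$.
\end{enumerate}
\end{proposition}

An irreducible stratum of dimension zero is called a \emph{vertex}. For a vertex $x$, we denote by $z_x$ the number of scalars in $G$ which fix $x$.

\begin{theorem}\label{th:Schwarz}
Let $\kappa=1-2/p$ for an integer $p\geq3$. Assume that $\Gamma$ is discrete and preserves a ball $\BB$ which contains the image of $\dev$. Then $A^\circ/G\to\Gamma\backslash\BB$ is an open embedding if and only if
\begin{equation}\label{eq:Schwarz}
z_x/(\kappa_x-1)\in\ZZ\quad\text{for each vertex $x$ such that $\kappa_x>1$.}
\end{equation}
In that case $\Gamma$ is a lattice, and the complement of the image is a finite union of totally geodesic hypersurfaces, which come from the mirrors and from these vertices.
\end{theorem}

\subsection{Rigidity and irreducibility}
Let $\chi(\kappa)\in\fX$ be the class of $\rho_\kappa$. Let $\chi_V$ be the class of the representation of $B$ on $\CC\oplus V$ through $G$, and define $\chi_{\overline V}$ similarly. Since $\rho_0$ is the affine action of $W$, we have $\chi(0)=\chi_V$.

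Near $\chi_V$, a meridian has one eigenvalue which is separated from the $n$ others. Its ratio to their mean is a holomorphic function on $\fX$. We denote it by $\eta$, as its value at $\chi(\kappa)$ is $e^{\pi i(1-\kappa)}$.

\begin{lemma}\label{lem:rigid}
Near $\chi_V$, the scheme $\fX$ is a smooth curve with local coordinate $\eta$. The same holds near $\chi_{\overline V}$.
\end{lemma}

\begin{proof}
The adjoint representation is $\mathfrak g=\End V\oplus V\oplus V^*$, and $H^1(B,\mathfrak g)=(H^1(A^\circ)\otimes\mathfrak g)^G$. We use the Gysin sequence
\[
0\longrightarrow H^1(A)\longrightarrow H^1(A^\circ)\longrightarrow\bigoplus_\alpha\CC\longrightarrow H^2(A).
\]
An invariant element of $\bigoplus_\alpha\mathfrak g$ is a family whose $\alpha$-component is fixed by $-1$ and by $G_\alpha$. By (a) in \S\ref{subsec:five}, it has the form $(b\pr_\alpha+b'\,\mathrm{id}_V)_\alpha$, where $\pr_\alpha=\pr_{H_\alpha}$. The class of $H_\alpha$ in $H^{1,1}(A)\simeq\End V$ is a fixed nonzero multiple of $\pr_\alpha$. By \eqref{eq:design}, the image of our family is therefore proportional to
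\[
\sum_\alpha\pr_\alpha\otimes(b\pr_\alpha+b'\,\mathrm{id}_V)=\frac{bc}2(1+\text{flip})+\frac{b'N}n\in\End(V\otimes V),
\]
which vanishes only if $b=b'=0$.

It follows that $H^1(B,\mathfrak g)=((V^*\oplus V)\otimes\mathfrak g)^G$. As $-1\in G$ and $V$ is not self-dual, this space has dimension two, and the centralizer $\CC^*$ acts on it with weights $1$ and $-1$. The quotient is a line. By \S\ref{subsec:char}, the completed local ring of $\fX$ is a quotient of a power series ring in one variable. Since $\eta(\chi(\kappa))$ has nonzero derivative at $0$, the first assertion follows. The second is its complex conjugate.
\end{proof}

\begin{lemma}\label{lem:irred}
If $0<\kappa<\kappa_{\max}$, the group $\widetilde\Gamma$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $S$ has a proper nonzero invariant subspace. A normalized meridian acts trivially either on this subspace or on the quotient, and the meridians are conjugate. Hence $\widetilde\Gamma$ fixes a nonzero vector in $S$ or in $S^*$. This vector is an eigenvector for each $T_\mu$.

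A fixed vector $g\in S$ is single-valued, and holomorphic along the mirrors by Lemma \ref{lem:mirror}. So it is entire. By \eqref{eq:T}, it is a section of a line bundle on $A$ with negative Hermitian form $-c\kappa\Theta$, and it must be zero.

Let $\ell\in S^*$ be fixed. There are a function $f$ and a vector field $X$ such that
\[
\ell(g)=f(x)g(x)+dg_x(X(x))\quad\text{for all $g\in S$ and all $x$.}
\]
They are single-valued. They are also holomorphic along each mirror, because $\ell$ kills the singular solution and the matrix $M$ of Lemma \ref{lem:mirror} is invertible. So they are entire. The field $X$ is not zero, since $\dim S>1$. It is $G$-equivariant, so its coordinates are odd and linearly independent. By \eqref{eq:T},
\[
X(x+\mu)=\epsilon(\mu)\,e^{\pi c\kappa\,\Theta(x+\mu/2,\mu)}X(x)
\]
for some $G$-invariant function $\epsilon:\Lambda\to\CC^*$. The coordinates of $X$ are thus sections of a line bundle with Hermitian form $c\kappa\Theta$, and in particular $c\kappa$ is an integer.

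If $c\kappa=1$, this line bundle has at most two independent sections, while $n\geq3$. By the choice of $\kappa_{\max}$, the only other possibility is that $c\kappa=2$ and $\Theta$ is principal. Then $\epsilon$ is an invariant character, so it is trivial. The coordinates of $X$ are then second order theta functions, which are all even. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:even}
Assume that $n\geq4$. Then $\chi(4)=\chi_V$. Moreover, $\chi(2)=\chi_V$ if $G\neq G_{31}$, and $\chi(2)=\chi_{\overline V}$ if $G=G_{31}$.
\end{lemma}

\begin{proof}
Let $\kappa=2m$ with $m\in\{1,2\}$. The normalized meridians have order two, so all solutions are single-valued on $V^\circ$. As $c\kappa$ is even, \eqref{eq:T} and the action of $G$ by pull-back define a linear representation of $W$ on $S^*$.

We apply \eqref{eq:leading} at the origin, where $\kappa_0=2mN/n$ is equal to $20m$, $30m$, $18m$, $42m$ for $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$ respectively. The group $G$ acts trivially on the line $S_0$. Hence $S^*\simeq\CC\oplus V'$ with $V'=(S/S_0)^*$, and the reflections act on $V'$ as reflections.

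The space $S/S_0$ consists of the leading terms of the $\xi$, which are $V^*$-valued functions, homogeneous of degree $-\kappa_0$. Evaluation at any vector $x$ lying on no mirror of $G$ identifies it with $V^*$. So, if $r\in G$ satisfies $rx=e^{2\pi i/d}x$ for such an $x$, the eigenvalues of $r$ on $V'$ are its eigenvalues on $V$ multiplied by $e^{-2\pi i\kappa_0/d}$.

Taking $r=-1$, we find that $-1$ acts on $V'$ as $-1$. Thus $V'$ has no trivial constituent, and since reflections act as reflections, it is irreducible. By (d) in \S\ref{subsec:five}, $V'$ is $V$ or $\overline V$. These are distinguished by a scalar $r$ of order $d=4,4,6$ for $G_{29}$, $G_{31}$, $G_{34}$. For $G_{33}$ we take a regular element of order $d=18$, whose eigenvalues are $e^{2\pi ij/18}$ with $j=1,7,9,13,15$ (cf.\ \cite[Chap.\ 11]{LT09}). The factor $e^{-2\pi i\kappa_0/d}$ is $1$, except for $G_{31}$ with $m=1$, where it is $-1$. Therefore $V'=\overline V$ in that case, and $V'=V$ otherwise.

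It remains to show that $\Lambda$ acts unipotently. Its generalized eigenspaces are permuted by $G$. A nontrivial eigencharacter has a proper stabilizer, so it would exhibit $V'$ or $\CC\oplus V'$ as induced from a proper subgroup. The first is impossible because $V'$ is primitive. In the second case, Frobenius reciprocity shows that $\CC\oplus V'$ is a permutation representation, whereas $V'$ is not self-dual.
\end{proof}

\subsection{Proofs}\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{th:hyp}]
Let $\iota$ be the antiholomorphic involution of $\fX$ given by the inverse conjugate transpose. The holomorphic maps $\kappa\mapsto\chi(\kappa)$ and $\kappa\mapsto\iota\chi(\bar\kappa)$ send $0$ to $\chi_V$ and have the same composition with $\eta$. By Lemma \ref{lem:rigid} they coincide near $0$, hence on $\CC$.

Let $\kappa\in I=(0,\kappa_{\max})$. By Lemma \ref{lem:irred}, there is then a nondegenerate sesquilinear form which $\widetilde\Gamma$ preserves up to scalars. A normalized meridian fixes a hyperplane, on which the form is not zero, so these scalars are $1$. By Schur's lemma the form is unique up to a factor, and we may take it Hermitian. We choose such forms $h_\kappa$ of norm one, depending continuously on $\kappa\in I$. Their signature is constant.

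The function $\phi_\kappa=h_\kappa(F,F)$ is single-valued on $V^\circ$. By \eqref{eq:T},
\begin{equation}\label{eq:phi}
\phi_\kappa(x+\mu)=c_\mu\,|e^{-\pi c\kappa\,\Theta(x,\mu)}|^2\,\phi_\kappa(x)\quad\text{with }c_\mu>0,
\end{equation}
so its sign is well defined on $A^\circ$. As $\eta\neq1$, the two subspaces of Lemma \ref{lem:mirror} are orthogonal, and near a general point of a mirror
\begin{equation}\label{eq:phimirror}
\phi_\kappa=h_\kappa(F_0,F_0)+|z|^{2-2\kappa}h_\kappa(F_1,F_1).
\end{equation}
Thus $\phi_\kappa$ extends continuously, jointly with $\kappa$, to the complement $V^\flat$ of the strata of codimension two.

We next let $\kappa$ tend to $0$. Any limit of $h_\kappa$ is invariant under the affine action of $W$ on $\CC\oplus V$, so it is a nonzero multiple of the squared modulus of the first coordinate. After a change of sign, $\phi_\kappa$ therefore tends to a positive constant, uniformly on compact subsets of $V^\flat$.

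Let $B_0$ be the local braid group at the origin. It is generated by meridians, and the path $e^{\pi is}x$, $0\leq s\leq1$, defines a central element. For small $\kappa$, the eigenvalues of this element near $1$ and near $-1$ split $S^*$ into two orthogonal $B_0$-stable subspaces, which tend to $\CC$ and $V$. The form $h_\kappa$ is positive on the first one. It is definite on the second one, because after rescaling its limits are nonzero $G$-invariant forms on $V$. So $h_\kappa$ is positive definite or has signature $(1,n)$.

In the first case, $\log\phi_\kappa+\pi c\kappa\,\Theta(x,x)$ would be strictly plurisubharmonic. By \eqref{eq:phi}, it becomes periodic after subtracting a real linear function. It would then extend to a plurisubharmonic function on $A$, and be constant, which is absurd. Hence the signature is $(1,n)$ on all of $I$. Moreover, $h_\kappa(F_1,F_1)<0$ on $I$: this number never vanishes, and for small $\kappa$ the vector $F_1$ is orthogonal to the positive vector $F_0$.

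It remains to prove that $\phi_\kappa>0$. Fix an irreducible curve $C\subset A$. Let $A'$ be the set of $y\in A$ such that $C+y$ lies in no mirror and meets no stratum of codimension two. It is Zariski open and nonempty, hence connected. Set
\[
\Sigma=\{(\kappa,y)\in I\times A'\mid\phi_\kappa>0\text{ on }C+y\}.
\]
By compactness of $C$ and the above, $\Sigma$ is open and nonempty.

We claim that $\Sigma$ is closed. At a point of its closure we have $\phi_\kappa\geq0$ on $C+y$. Suppose that $\phi_\kappa(x)=0$ for some $x\in C+y$. By the maximum principle, a holomorphic disc in $\overline\BB$ which meets the boundary is constant. If $x\in A^\circ$, this applies to $\dev$ on a branch of $C+y$ at $x$, and contradicts the local injectivity of $\dev$. If $x$ is on a mirror, \eqref{eq:phimirror} shows that $h_\kappa(F_0,F_0)$ vanishes at $x$ and is positive elsewhere on the branch. Applying the principle to $[F_0]$ gives a contradiction again.

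So $\Sigma=I\times A'$. The curves $C+y$ cover a dense subset of $A$, so $\dev$ takes its values in $\overline\BB$. Being an open map, it takes them in $\BB$. The cone angle is given by Lemma \ref{lem:mirror}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:traces}]
By Lemmas \ref{lem:rigid} and \ref{lem:even}, we have $\chi(\kappa+4)=\chi(\kappa)$ for small $\kappa$, hence for all $\kappa$. So $\chi(\kappa)=\Psi(u)$, where $u=e^{\pi i\kappa/2}$ and $\Psi:\CC^*\to\fX$ is holomorphic. The image of $\Psi$ lies in the irreducible component through $\chi_V$, which is a curve. The adjoint trace of a meridian pulls back to a nonconstant Laurent polynomial in $\eta=-u^{-2}$. Every regular function on $\fX$ therefore pulls back to an algebraic function of $u$ which is holomorphic on $\CC^*$, that is, to a Laurent polynomial. Thus $\Psi$ is a morphism.

For an automorphism $\sigma$ of $\CC$, let $\Psi^\sigma$ be obtained by applying $\sigma$ to the coefficients. Along $\Psi^\sigma$ the meridians still have the eigenvalue ratio $-u^{-2}$, and $\Psi^\sigma(1)$ is $\chi_V$ or $\chi_{\overline V}$ according to whether $\sigma$ fixes $\cO$ or not. Lemmas \ref{lem:rigid} and \ref{lem:even} now give the following identities:
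\begin{itemize}
\item $\Psi^\sigma=\Psi$ if $\sigma$ fixes $\cO$;
\item $\Psi(-u)=\Psi(u)$ if $G\neq G_{31}$;
\item $\Psi(-u)=\Psi^\sigma(u)$ if $G=G_{31}$ and $\sigma(i)=-i$.
\end{itemize}
This proves the proposition with coefficients in $\cO\otimes\QQ$ and $\QQ$ respectively.

For integrality, take $\kappa=4/\ell$ with $\ell$ a large prime. The group $G$ acts freely on $A^\circ$ outside a subset of codimension at least two, so $B$ is the fundamental group of the quotient $U$ of the free locus. The trace-free representative is $W$-invariant, and the monodromy of its equation \eqref{eq:hess} is a linear lift of $\rho_\kappa$. We check the hypotheses of Theorem \ref{th:EG} for this lift.

It is irreducible by Lemma \ref{lem:irred}. Its determinant has finite order, because the associated first order system on $A^\circ$ has trace zero. Its solutions are those of \S\ref{subsec:local} multiplied by $\prod z_H^{\kappa/(n+1)}$, so its exponents along each $E_L$ are rational. It is therefore quasi-unipotent at infinity, a property which is insensitive to finite covers and to the choice of compactification.

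Finally, an element which commutes projectively with a reflection commutes with it, so $\rho_\kappa$ has trivial centralizer. By \S\ref{subsec:char} and Lemma \ref{lem:rigid}, $H^1(B,\Ad\rho_\kappa)$ is spanned by the derivative of $\rho_\kappa$. This class does not vanish on a meridian, since $d\eta/d\kappa\neq0$.

Our Laurent polynomial thus takes an integral value at $u=e^{2\pi i/\ell}$ for all large primes $\ell$. Suppose that one of its coefficients is not integral at some finite place of $\overline\QQ$. Dividing by a coefficient of largest absolute value and reducing, we obtain a nonzero Laurent polynomial over the residue field with roots of order $\ell$ for all large $\ell$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Schwarz}]
Call $E_L$ \emph{essential} if $L$ is a mirror, or a vertex with $\kappa_L>1$. The subgroup of $G$ which fixes $E_L$ pointwise has order $2$ in the first case and $z_L$ in the second. Set $\theta=(1-\kappa)/2=1/p$ and $\theta=(\kappa_L-1)/z_L$ respectively, and write $\theta=j/m$ in lowest terms. Let $s$ be an equation of the image of $E_L$ in $\widehat A/G$ at a general point.

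By Lemmas \ref{lem:mirror} and \ref{lem:strata}, the limit of $\dev$ along $E_L$ is a local isomorphism to a hyperplane, whose equation pulls back to a function of order $s^\theta$. The limit lies in $\overline\BB$, hence in $\BB$. The monodromy $\gamma$ around $s=0$ fixes the limit points, so it is a complex reflection with eigenvalue $e^{2\pi i\theta}$, of order $m$ (the identity if $m=1$). Thus $\dev$ is holomorphic in $\tau=s^{1/m}$, and
\begin{equation}\label{eq:ram}
\text{$\dev$ has ramification index $j$ along $\tau=0$.}
\end{equation}
The induced map from a punctured neighbourhood of $s=0$ to $\langle\gamma\rangle\backslash\BB$ has degree $j$. If $A^\circ/G\to\Gamma\backslash\BB$ is injective, we must have $j=1$, which is \eqref{eq:Schwarz}.

Conversely, assume \eqref{eq:Schwarz}, so that $j=1$ for every essential divisor. Let $\Gamma'$ be a torsion-free normal subgroup of finite index in $\Gamma$, and set $Y=\Gamma'\backslash\BB$. Let $U'\to A^\circ/G$ be the finite orbifold cover defined by $\rho_\kappa^{-1}(\Gamma')$. Since $\dev$ is locally injective, $U'$ is a manifold. We obtain a local isomorphism $f:U'\to Y$ which is surjective on fundamental groups.

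Let $\widehat U$ be the normalization of $\widehat A/G$ in $U'$, and let $U^+\subset\widehat U$ be the complement of the divisors lying over the $E_L$ with infinite monodromy. Near a point of $\widehat A$ with finite local monodromy, $\dev$ is a bounded holomorphic function of roots of the coordinates. So $f$ extends to $U^+$.

The extension is proper, by an argument of Griffiths \cite[\S9]{Gri70}. Indeed, let $E_L$ have monodromy $\gamma$ of infinite order, and let $d=[\Gamma:\Gamma']$. By the Schwarz lemma, the distance from $\dev(x)$ to $\gamma^d\dev(x)$ tends to $0$ as $x$ approaches $E_L$. The injectivity radius of $Y$ at the image of $x$ then tends to $0$, so this image leaves every compact set.

It follows that $f:U^+\to Y$ is surjective. By the Schwarz lemma again, the pull-back of the metric is bounded near the boundary of $\widehat A$ by a multiple of a product of Poincar\'e metrics. Hence $Y$ has finite volume, and $\Gamma$ is a lattice.

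Consider the Stein factorization $U^+\to Y'\to Y$. The space $Y'$ is normal and finite over $Y$, and it contains $U'$ as an open subset. A divisor in $Y'\setminus U'$ is the image of a boundary divisor of $U^+$ which is not contracted by $f$. By Lemma \ref{lem:strata}, the latter lies over an essential divisor. As $\Gamma'$ is torsion-free, $\tau$ is a local equation for it at a general point, and $f$ is unramified there by \eqref{eq:ram}. By purity of the branch locus, $Y'\to Y$ is a covering. It is surjective on fundamental groups, so it is an isomorphism.

Therefore $U'\to Y$ is an open embedding, and so is its quotient by $\Gamma/\Gamma'$. As $U'$ is affine, the analytic set $Y\setminus U'$ has pure codimension one. Its components come from the essential divisors, so they are totally geodesic.
\end{proof}

\section{Examples}
In this section $\kappa=1-2/p$ for an integer $p\geq3$, so that the angle along the discriminant in $A/G$ is $2\pi/p$.

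\subsection{Ball quotients of dimension four, five and six}

\begin{theorem}\label{th:four}
Let $(G,p)$ be one of $(G_{29},4)$, $(G_{31},3)$, $(G_{33},3)$, $(G_{34},3)$. Then $\Gamma$ is a non-cocompact arithmetic lattice in $\PU(1,n)$, generated by complex reflections of order $p$. The developing map identifies $A^\circ/G$ with the complement of finitely many totally geodesic hypersurfaces in $\Gamma\backslash\BB$.
\end{theorem}

\begin{proof}
We have $\kappa=1/2$ for $G_{29}$ and $\kappa=1/3$ otherwise. So $\kappa<\kappa_{\max}$, and Theorem \ref{th:hyp} applies. In particular, the adjoint traces of $\Gamma$ are real. The variable in Proposition \ref{prop:traces} takes the value $i$ for $G_{29}$, the value $\omega$ for $G_{31}$, and the value $-\bar\omega$ for $G_{33}$ and $G_{34}$. The adjoint traces therefore lie in $\ZZ[i]$ or in $\ZZ[\omega]$, hence in $\ZZ$.

Since $\widetilde\Gamma$ is irreducible, the real algebra spanned by $\Ad\Gamma$ is semisimple, and its trace form is nondegenerate. Choose a basis $(\Ad\gamma_j)$ of this algebra with $\gamma_j\in\Gamma$. The linear coordinates $b\mapsto\tr(b\Ad\gamma_j)$ take integer values on $\Ad\Gamma$, so $\Gamma$ is discrete.

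We now check \eqref{eq:Schwarz}. Let $x$ be a vertex, and let $G(x)$ be the group generated by the $N_x$ reflections which fix it. It is irreducible of rank $n$, and the order of its centre divides $z_x$. So it is enough to show that
\[
\theta_x=\frac{\kappa N_x/n-1}{|Z(G(x))|}
\]
is either nonpositive or the inverse of an integer.

For $n=4$, the group $G(x)$ is defined over $\QQ(i)$ and its reflections have order two. The classification of Shephard and Todd leaves the following possibilities.
\[
\arraycolsep3.5pt\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
G(x)&A_4&D_4&B_4&F_4&G(4,4,4)&G(4,2,4)&G_{29}&G_{31}\\\hline
N_x&10&12&16&24&24&28&40&60\\
|Z(G(x))|&1&2&2&2&4&4&4&4\\\hline
\theta_x\ (\kappa=1/2)&1/4&1/4&1/2&1&1/2&(5/8)&1&\\
\theta_x\ (\kappa=1/3)&-1/6&0&1/6&1/2&1/4&1/3&(7/12)&1\\\hline
\end{array}
\]
The two entries in parentheses do not occur. First, the order $3072$ of $G(4,2,4)$ does not divide the order $7680$ of $G_{29}$. Second, suppose that $G=G_{31}$ and that $G(x)$ has type $G_{29}$. By (b) in \S\ref{subsec:five}, the roots of $G(x)$ span a unimodular sublattice of $\Lambda$, which must be $\Lambda$ itself. A lift of $x$ has inner product in $\cO$ with all these roots, so it lies in $\Lambda$. Then $x=0$ and $G(x)=G_{31}$, a contradiction.

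For $n=5,6$, any product of two distinct reflections has order $2$ or $3$, and the possibilities are as follows.
\[
\arraycolsep3pt\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c||c|c|c|c|c|}
\hline
G(x)&A_5&D_5&G(3,3,5)&G_{33}&A_6&D_6&E_6&G(3,3,6)&G_{34}\\\hline
N_x&15&20&30&45&21&30&36&45&126\\
|Z(G(x))|&1&1&1&2&1&2&1&3&6\\\hline
\theta_x\ (\kappa=1/3)&0&1/3&1&1&1/6&1/3&1&1/2&1\\\hline
\end{array}
\]
Thus \eqref{eq:Schwarz} holds in all four cases, and Theorem \ref{th:Schwarz} applies.

A lattice whose adjoint traces lie in $\ZZ$ is arithmetic (cf.\ \cite[\S12.2]{DM86}). Finally, there is a stratum with $\kappa_L=1$ through the origin: it has type $B_2$ for $G_{29}$, type $G(4,2,2)$ for $G_{31}$, and type $D_4$ for $G_{33}$ and $G_{34}$. Its monodromy has infinite order by Lemma \ref{lem:strata}(2). As in the proof of Theorem \ref{th:Schwarz}, the injectivity radius of $Y$ is then not bounded below, so $\Gamma$ is not cocompact.
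\end{proof}

\subsection{The Jacobian of Klein's quartic and the remaining orders}
For $G=G_{24}$, the threefold $A$ is the Jacobian of Klein's quartic (cf.\ \cite{Elk99}), and the mirrors are $21$ abelian surfaces. By Theorem \ref{th:hyp}, their complement carries a complex hyperbolic metric with any prescribed cone angle in $(2\pi/7,2\pi)$ along them. However, no value of $p$ leads to an embedding in a ball quotient.

\begin{theorem}\label{th:only}
Let $G$ be one of the five groups and let $p\geq3$. If the developing map identifies $A^\circ/G$ with an open subset of the quotient of a ball by the discrete group $\Gamma$, then $(G,p)$ is one of the four pairs of Theorem \ref{th:four}.
\end{theorem}

\begin{proof}
The origin is a vertex with $\kappa_0=\kappa N/n>1$ and $z_0=|Z(G)|$. The number $(\kappa_0-1)/z_0$ increases with $p$, and its first values are as follows.
\[
\renewcommand{\arraystretch}{1.25}
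\begin{array}{|c||c|c|c|c|c|}
\hline
&G_{24}&G_{29}&G_{31}&G_{33}&G_{34}\\\hline
p=3&2/3&7/12&1&1&1\\
p=4&5/4&1&13/8&7/4&19/12\\\hline
\end{array}
\]
By Theorem \ref{th:Schwarz}, it has to be the inverse of an integer.
\end{proof}

\end{document}
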